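\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newenvironment{tparagr}[1]{\begin{paragr}\textbf{#1.}}{\end{paragr}}

\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\AKan}{\mathsf{AKan}}
\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sing}{Sing}

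\title{On the homotopy hypothesis over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck $\infty$-groupoids are defined by finite limits, and so make sense
in any finitely complete category. We prove that the homotopy hypothesis,
recently established for sets, holds in this generality: Grothendieck
$n$-groupoids in such a category, $0\le n\le\infty$, have the same homotopy
theory as semisimplicial Kan $n$-groupoids. We deduce that Grothendieck
$n$-groupoids in any variety of algebras model $n$-truncated simplicial
algebras. For finite $n$, we prove that Lie $n$-groupoids and Artin
$n$-hypergroupoids have the same homotopy theory as their globular
counterparts, whose compositions and coherences are globally defined. Finally,
we show that the weakness of Grothendieck's definition is necessary: over the
category of groups, the homotopy hypothesis fails as soon as an associativity,
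unit or inverse law for the codimension one composition is made strict below
the top dimension.
\end{abstract}

\maketitle

\section*{Introduction}

At the beginning of \emph{Pursuing Stacks} \cite{Gro}, Grothendieck defines an
$\infty$-groupoid to be a globular set equipped with freely generated
compositions, inverses and coherences, and he conjectures that these objects
describe homotopy types. The definition was put in its present form by
Maltsiniotis \cite{Mal} and Ara \cite{Ara}, and Ara developed the theory of
their homotopy groups and weak equivalences. Henry \cite{Hen} reduced the
conjecture to a statement about elementary expansions. Henry and Lanari
\cite{HL} treated dimension three. Henry's statement, and with it the
conjecture, was proved by OpenAI in September 2026 \cite{OAI}.

For Grothendieck, homotopy types were a first step towards stacks. He wanted an
algebraic structure, and he did not regard Kan complexes as an answer (see the
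introduction of \cite{Mal}). His structure is defined by finite limits, so it
can be read in sheaves, in groups, in algebraic spaces and, with some care, in
manifolds. The question is whether it is still the right notion of higher
groupoid there.

This is not a formal consequence of the case of sets. For instance, strict
$2$-groupoids model all $2$-types \cite{MS}, but strict $2$-groupoids in groups
do not model the loop group of the $3$-type of $S^2$. The comparison of
\cite{Hen,OAI} goes through left Quillen functors and the small object
argument. These constructions use colimits that a general base does not have,
and they need not preserve products. In geometry there is a second difficulty:
the horns of a Lie $n$-groupoid can only be filled locally, whereas
Grothendieck's operations must be defined everywhere.

\bigskip

This article answers the question. Our results hold for every coherator in the
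sense of \cite{Ara}, and they are of four kinds.

First, we prove the homotopy hypothesis over an arbitrary base. We construct
functors in both directions between Grothendieck $\infty$-groupoids and
semisimplicial Kan complexes with chosen fillers, and natural equivalences
between their composites and the identities, using nothing but finite limits
(Theorem~\ref{thm:theories}). We deduce that, \emph{for every category $\E$ with
finite limits and every $0\le n\le\infty$, the $\infty$-category of Grothendieck
$n$-groupoids in $\E$ is equivalent to that of semisimplicial Kan $n$-groupoids
in $\E$} (Theorem~\ref{thm:base}). For $n=\infty$, the latter is the homotopy
theory studied by Gambino, Henry, Sattler and Szumi{\l}o \cite[Section~12]{GHSS}.
No colimit and no form of choice is required of $\E$.

Second, we show that the comparison with simplicial sets can be carried out by
product-preserving functors (Theorem~\ref{thm:lex}). This gives a globular
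Dold--Kan theorem for every variety of algebras. In particular, Grothendieck
$n$-groupoids in groups model all pointed connected $(n+1)$-types. For $n=1$
this is the classical description of $2$-types by groupoids in groups
\cite{BS}; Loday's extension to all $n$ \cite{Lod} gives up globes in favour of
$n$-fold groupoids. We also find that categories strictly enriched in
Grothendieck $\infty$-groupoids model $(\infty,1)$-categories, and that sheaves
of Grothendieck $\infty$-groupoids model hypercomplete stacks.

Third, we treat geometric stacks. For finite $n$, we prove that the Lie
$n$-groupoids of Henriques and Zhu \cite{Henr,Zhu} have the same homotopy theory
as Grothendieck $n$-groupoids in manifolds, and likewise for Artin
$n$-hypergroupoids \cite{Pri} in algebraic spaces (Theorem~\ref{thm:geo}). Our
manifolds may have countably many components, of finite but unbounded
dimensions. For $n=\infty$ we construct globular models, but we do not prove an
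equivalence.

Fourth, we show that the weakness of the definition is forced. In an
$n$-groupoid in groups whose classifying space is the $(n+1)$-type of
$S^{k+1}$, $1\le k<n$, none of the groupoid laws holds strictly for $k$-cells
(Theorem~\ref{thm:strict}). The obstruction is the Hopf map. Thus the usual
strictifications of higher groupoids are special to sets, while Grothendieck's
definition works over every base.

\bigskip

We use one recent result, the expansion theorem of \cite{OAI}, recalled as
Theorem~\ref{thm:OAI}. The idea of comparing two freely generated theories by a
cospan of models comes from Henry's cylinder coherators \cite{Hen}; Section~3 is
an explicit form of that idea in which we keep track of every cell. Kan
complexes with chosen fillers were studied by Nikolaus \cite{Nik}. The
subdivision argument of Section~4 is borrowed from the theory of cofibration
categories \cite{Cis,Szu}. Bicategories in groups were described by
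Martins-Ferreira \cite{MF}, and smooth $2$-groups with a globally defined
multiplication were introduced by Baez and Lauda \cite{BL}.

The paper is organized as follows. Section~1 sets up a language common to
globular and semisimplicial algebras. Section~2 studies their acyclic objects,
and Section~3 compares the two theories. Section~4 proves the homotopy
hypothesis in a finitely complete category. Section~5 deals with algebras,
enriched categories and sheaves, and Section~6 with geometric stacks. Section~7
is about strict laws.

\bigskip

Localizations are taken in the sense of $\infty$-categories, and we enlarge the
universe whenever a category needs to be small. We use freely that two functors
which preserve weak equivalences, and whose composites are joined to the
identities by zigzags of natural weak equivalences, induce inverse equivalences
of localizations.

\section{Globular and semisimplicial algebras}

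\begin{tparagr}{Cells and horns}
Let $\I$ be either the globe category $\G$ or the category $\Delta_+$ of
nonempty finite ordinals and increasing injections. We write $y_m$ for the
representable presheaf of dimension $m$ and $\partial y_m$ for its boundary. If
$S$ and $X$ are presheaves on $\I$, we put $X(S)=\Hom(S,X)$.

A \emph{horn of dimension $m\ge1$} is an inclusion $\Lambda\subset y_m$ of the
following kind: the source $y_{m-1}\subset y_m$ if $\I=\G$, and one of the usual
horns if $\I=\Delta_+$. In both cases,
\[
\partial y_m=\Lambda\amalg_{\partial y_{m-1}}y_{m-1},
\]
and we call the last summand the \emph{missing face}. A presheaf is
\emph{collapsible} if it is obtained from $y_0$ by finitely many pushouts of
horn inclusions. A horn of dimension $m$ is collapsible by means of horns of
dimension less than $m$. Hence $y_m$ is collapsible. Globular sums are
collapsible too, as one sees by attaching their disks one after another along
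their iterated sources.
\end{tparagr}

\begin{tparagr}{Fibrations and $n$-groupoids}
A morphism of presheaves is a \emph{fibration} (resp.\ a \emph{trivial
fibration}) if it has the right lifting property with respect to horn
inclusions (resp.\ boundary inclusions). A presheaf $X$ is \emph{contractible}
if $X\to1$ is a trivial fibration. In that case every map to $X$ extends along
every inclusion.

Let $0\le n\le\infty$. We say that $X$ is an \emph{$n$-groupoid} if the
\emph{horn maps} $X_m\to X(\Lambda)$ are surjective for all $m$ and bijective
for $m>n$. In an $n$-groupoid, a cell of dimension greater than $n$ is
determined by its boundary. A boundary of dimension $m\ge n+2$ has a unique
filler: fill a horn, and observe that the missing face of the filler has the
same boundary as the prescribed face.
\end{tparagr}

\begin{tparagr}{Theories}\label{par:theories}
Recall from \cite[Section~2]{Ara} that a \emph{coherator} $C$ is obtained from
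the category $\Theta_0$ of globular sums by freely adjoining, in successive
stages, liftings $D_m\to S$ of parallel pairs $D_{m-1}\rightrightarrows S$ with
$\dim S\le m$, in such a way that every such pair of $C$ has a lifting. We
write $\Gpd_C$ for the category of \emph{Grothendieck $\infty$-groupoids of type
$C$}. Outside Section~3, the coherator is fixed and we write $\Gpd$.

An \emph{algebraic Kan complex} is a semisimplicial set with a chosen filler for
every horn. Morphisms are required to preserve the chosen fillers. We denote
this category by $\AKan$.

By a \emph{theory}, we mean one of the categories $\Gpd_C$ or $\AKan$. A theory
$\T$ is locally finitely presentable. Its forgetful functor $U$ to presheaves on
$\I$ creates limits and filtered colimits, and has a left adjoint $F$. An object
of $\T$ is a presheaf $X$ equipped with \emph{generating operations}
\[
h:X(S)\to X_m ,
\]
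whose arities $S$ are collapsible. The operations are arranged in stages, and
the only axioms say that the boundary of $h(x)$ is given by a specified
composite of operations of earlier stages. For $\AKan$, each horn gives two
operations: first the missing face, then the filler.

Every object of $\T$ has fillers for all horns; in $\Gpd_C$ they are given by
units. We apply the terminology of the previous paragraph to $\T$ through $U$,
and we write $\T_n$ for the full subcategory of $n$-groupoids. Thus an object of
$\Gpd_n$ is a Grothendieck $\infty$-groupoid all of whose cells of dimension
greater than $n$ are units.
\end{tparagr}

\begin{tparagr}{Weak equivalences}\label{par:we}
A morphism of $\Gpd_C$ is a \emph{weak equivalence} if it induces a bijection on
$\pi_0$ and isomorphisms on all homotopy groups \cite[4.17]{Ara}. A morphism of
semisimplicial sets is a weak equivalence if its realization is one. In
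$\Gpd_C$, and among semisimplicial Kan complexes:
\begin{enumerate}
\item weak equivalences satisfy the two-out-of-three property;
\item the trivial fibrations are the fibrations that are weak equivalences.
\end{enumerate}
For $\Gpd_C$, this follows from \cite[Theorem~4.18]{Ara}; see
\cite[Section~2.3]{OAI}. Semisimplicial Kan complexes even form a category of
fibrant objects (\cite[Theorem~3.18]{Sat}, \cite[Theorems~12.2 and~12.5]{GHSS}),
so their weak equivalences are stable under pullback along fibrations. They all
admit degeneracies \cite{RS}. The terminal semisimplicial set has a contractible
realization.
\end{tparagr}

\section{Acyclic objects}

In this section, $\T$ is a theory.

\begin{tparagr}{Cellular and anodyne morphisms}
A morphism of $\T$ \emph{attaches an $m$-cell} if it is a pushout of
$F(\partial y_m)\to F(y_m)$. It is an \emph{elementary expansion} if it is a
pushout of $F(\Lambda)\to F(y_m)$ for some horn. Finite composites of such
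morphisms are called \emph{cellular morphisms} and \emph{expansions},
respectively.

A morphism $X\to Y$ is \emph{anodyne} if $Y$ is a retract, under $X$, of an
expansion of $X$. Anodyne morphisms are stable under pushout. They are also
stable under composition: if $Y$ is a retract of an expansion $Z$ of $X$, and
$Y'$ is a retract of an expansion $Z'$ of $Y$, then $Y'$ is a retract of the
expansion $Z\amalg_YZ'$ of $X$.

An object $X$ is \emph{acyclic} if there is an anodyne morphism $F(y_0)\to X$.
\end{tparagr}

\begin{thm}[OpenAI {\cite[Theorem~1.1]{OAI}}]\label{thm:OAI}
Let $C$ be a coherator and let $X$ be an object of $\Gpd_C$ obtained from the
initial object by attaching cells. Then every elementary expansion $X\to Y$ is a
weak equivalence.
\end{thm}

\begin{lemma}\label{lem:contr}
\
\begin{enumerate}
\item If $V$ is a semisimplicial set with contractible realization, then $F(V)$
and all its expansions in $\AKan$ are contractible.
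\item Every acyclic object of $\T$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $F(V)$ is obtained from $V$ by repeatedly attaching a filler to every
horn that has no chosen one. An elementary expansion in $\AKan$ is obtained in
the same way from the corresponding pushout of semisimplicial sets. Attaching a
filler does not change the homotopy type of the realization. So the first
assertion follows from paragraph~\ref{par:we}.

Contractible objects are stable under retracts. For $\AKan$, the second
assertion therefore follows from the first. In $\Gpd_C$, the object $F(y_0)$ is
contractible, since every parallel pair with target $D_0$ has a lifting. Its
expansions are then contractible by Theorem~\ref{thm:OAI}.
\end{proof}

\begin{lemma}[Capping]\label{lem:cap}
Suppose that $X$ is contractible and that $X\to Y$ attaches an $m$-cell. Then
there is a morphism $Y\to Z$ attaching an $(m+1)$-cell such that $X\to Z$ is an
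elementary expansion.
\end{lemma}

\begin{proof}
Choose a horn $\Lambda\subset y_{m+1}$. View the attaching map
$\partial y_m\to UX$ as defined on the boundary of the missing face, and extend
it to $\Lambda$. Take $Z=X\amalg_{F(\Lambda)}F(y_{m+1})$, and identify the given
cell with the missing face.
\end{proof}

\begin{lemma}\label{lem:fact}
Let $X$ be an object which is contractible, together with all its expansions.
Let $X\to Y$ be cellular and let $Y'$ be contractible. Then every morphism
$Y\to Y'$ factors as $Y\to Z\to Y'$, where $X\to Z$ is an expansion. In
particular, a cellular morphism from an acyclic object to a contractible object
is anodyne.
\end{lemma}

\begin{proof}
We argue by induction on the number of cells. Suppose that $Y$ is obtained from
$Y_0$ by attaching one cell, and that $Y_0\to Z_0\to Y'$ has been constructed.
Apply the capping lemma to $Z_0\to Z_0\amalg_{Y_0}Y$. We get an elementary
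expansion $Z$ of $Z_0$. The morphism $Z_0\amalg_{Y_0}Y\to Y'$ extends to $Z$
because $Y'$ is contractible. For the last assertion, take $Y'=Y$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Let $X\to Y$ be obtained by attaching a family of $n$-cells to $X$, followed by
a sequence of families of cells of dimension greater than $n$. Suppose that
$Y\amalg_XY$ is contractible. Then two morphisms from $Y$ to an $n$-groupoid $G$
which agree on $X$ are equal.
\end{lemma}

\begin{proof}
The two morphisms define a morphism $Y\amalg_XY\to G$. The two copies of an
attached $n$-cell have the same boundary. Extend this boundary to a horn of
dimension $n+1$ in $Y\amalg_XY$. By contractibility, each copy is the missing
face of a filler of this horn. The two fillers have the same image in $G$, hence
so do the two copies. The remaining cells are determined in $G$ by their
boundaries.
\end{proof}

\section{Comparison of the theories}

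In this section, $\T$ and $\T'$ are two theories, possibly equal, and $\I$ is
the category of shapes of $\T$.

\begin{tparagr}{Standard functors}\label{par:std}
Let $A:\I\to\T'$ be a functor. We extend it to presheaves by colimits and put
$A_m=A(y_m)$. We say that $A$ is an \emph{acyclic system} if every $A_m$ is
acyclic and every morphism $A(\partial y_m)\to A_m$ is cellular. It is
\emph{minimal} if, moreover, $A(\partial y_m)\to A_m$ attaches a single
$m$-cell.

A functor $\Phi:\T'\to\T$ is \emph{presented by $A$} if
$U\Phi(X)=\Hom(A_\bullet,X)$, naturally in $X$. By paragraph~\ref{par:theories}
and the Yoneda lemma, to give such a functor is to choose, stage by stage and
for each generating operation $h$ of arity $S$ and dimension $m$, a morphism
\[
h_A:A_m\to A(S)
\]
extending the morphism $A(\partial y_m)\to A(S)$ specified by the earlier
stages. A functor is \emph{standard} if it is presented by a minimal acyclic
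system. The identity of $\T$ is standard.
\end{tparagr}

\begin{lemma}\label{lem:horns}
An acyclic system sends horn inclusions to anodyne morphisms, and collapsible
presheaves to acyclic objects. If the system is only defined in dimensions less
than $m$, it still sends the horns of dimension $m$ to acyclic objects.
\end{lemma}

\begin{proof}
Suppose that horn inclusions of dimension less than $m$ are sent to anodyne
morphisms, and let $\Lambda\subset y_m$ be a horn. Then $A(\Lambda)$ is acyclic.
If $A_m$ is defined, the cellular morphism $A(\Lambda)\to A_m$ is anodyne by
Lemma~\ref{lem:fact}. The result follows by induction.
\end{proof}

\begin{prop}\label{prop:exist}
There exists a standard functor $\T'\to\T$. Standard functors are stable under
composition, and they preserve trivial fibrations and $n$-groupoids.
\end{prop}

\begin{proof}
Put $A_0=F(y_0)$. Suppose that $A$ is defined in dimensions less than $m$, and
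choose a horn $\Lambda\subset y_m$. The object $A(\Lambda)$ is acyclic, and
$A(\Lambda)\to A(\partial y_m)$ attaches an $(m-1)$-cell. The capping lemma
gives a morphism $A(\partial y_m)\to A_m$ attaching an $m$-cell, with $A_m$
acyclic. This defines a minimal acyclic system. The morphisms $h_A$ exist
because the objects $A(S)$ are contractible.

A standard functor, presented by $B$ say, preserves limits and filtered
colimits. It therefore has a left adjoint $B_!$, with $B_!F=B$. This left
adjoint preserves attachments of $m$-cells, and it sends expansions to anodyne
morphisms by Lemma~\ref{lem:horns}. So it sends minimal acyclic systems to
minimal acyclic systems, which gives stability under composition.

Trivial fibrations are preserved because $A(\partial y_m)\to A_m$ is cellular.
Finally, if $\Lambda\subset y_m$ is a horn with $m>n$, the anodyne morphism
$A(\Lambda)\to A_m$ attaches an $(m-1)$-cell and then an $m$-cell. By
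Lemma~\ref{lem:uniq}, $n$-groupoids are preserved.
\end{proof}

\begin{prop}\label{prop:span}
Let $\Phi_0,\Phi_1:\T'\to\T$ be standard functors. There exist a functor $P$,
presented by an acyclic system and preserving $n$-groupoids, and natural
trivial fibrations
\[
\Phi_0\xleftarrow{\ p_0\ }P\xrightarrow{\ p_1\ }\Phi_1 .
\]
Moreover, $(p_0,p_1):P\to\Phi_0\times\Phi_1$ is a fibration. Its relative horn
maps are induced by anodyne morphisms between acyclic objects, and they have
natural sections.
\end{prop}

\begin{proof}
Let $A$ and $B$ present $\Phi_0$ and $\Phi_1$. We first construct a system $E$
with morphisms $A\to E\leftarrow B$. Once $E$ is defined in dimensions less than
$m$, put
\[
A'_m=A_m\amalg_{A(\partial y_m)}E(\partial y_m),\quad
B'_m=B_m\amalg_{B(\partial y_m)}E(\partial y_m),\quad
L_m=A'_m\amalg_{E(\partial y_m)}B'_m .
\]
We require that $L_m\to E_m$ attach an $(m+1)$-cell, and that $A'_m\to E_m$ and
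$B'_m\to E_m$ be anodyne.

Suppose that this holds in dimensions less than $m$. The morphism
$A(\partial y_m)\to E(\partial y_m)$ is a composite of pushouts of the morphisms
$A'_j\to E_j$, $j<m$, so it is anodyne. Hence $A'_m$ is acyclic, and similarly
so is $B'_m$. Since $B$ is minimal, $A'_m\to L_m$ attaches an $m$-cell. The
capping lemma gives $L_m\to E_m$ such that $A'_m\to E_m$ is an elementary
expansion. Then $B'_m\to E_m$ is a cellular morphism between acyclic objects, so
it is anodyne. This completes the construction of the acyclic system $E$.

We now define the operations, stage by stage, so that $A\to E$ and $B\to E$
commute with them. Let $h$ have arity $S$ and dimension $m$. We are given three
morphisms
\[
A_m\xrightarrow{h_A}A(S)\to E(S),\qquad
B_m\xrightarrow{h_B}B(S)\to E(S),\qquad
E(\partial y_m)\to E(S),
\]
the last one specified by the earlier stages. They are compatible because
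$A\to E$ and $B\to E$ commute with the earlier operations. So they define a
morphism $L_m\to E(S)$. As $E(S)$ is contractible, it extends to a morphism
$h_E:E_m\to E(S)$. We obtain $P$, $p_0$ and $p_1$.

The relative boundary maps of $p_0$ are induced by $A'_m\to E_m$. This morphism
is cellular with contractible source, so it has a retraction. Hence $p_0$ is a
trivial fibration, and similarly so is $p_1$. The relative horn maps of
$(p_0,p_1)$ are induced by the cellular morphisms
\[
E(\Lambda)\amalg_{A(\Lambda)\amalg B(\Lambda)}(A_m\amalg B_m)\longrightarrow E_m .
\]
Their sources are acyclic by Lemma~\ref{lem:horns}, so they are anodyne and have
retractions. Finally, $E(\Lambda)\to E_m$ attaches two $(m-1)$-cells to
$E(\Lambda)$ and then cells of dimension at least $m$. So $P$ preserves
$n$-groupoids by Lemma~\ref{lem:uniq}.
\end{proof}

\begin{tparagr}{Mapping paths}\label{par:M}
Let $P$ be given by the previous proposition with $\Phi_0=\Phi_1=\id_\T$. For a
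morphism $f:X\to Y$, let $M(f)=X\times_YPY$ be the fibre product of $f$ and
$p_0$. Denote its projections by $q_0$ and $\pr$, and put $q_1=p_1\pr$. Then
$q_0$ is a trivial fibration. The morphism $(q_0,q_1):M(f)\to X\times Y$ is a
base change of $(p_0,p_1)$, so it is a fibration, and hence so is $q_1$. The
relations
\[
fq_0=p_0\pr\quad\text{and}\quad q_1=p_1\pr
\]
show that $f$ is a weak equivalence if and only if $q_1$ is a trivial fibration.

When $\T=\AKan$, we will also use this construction for a map $f:UX\to UY$ which
need not preserve fillers. We form the fibre product in semisimplicial sets. The
natural sections of Proposition~\ref{prop:span} give lifts along $(q_0,q_1)$,
and we fill a horn of $M(f)$ by lifting the chosen filler of its image in
$X\times Y$. Then $q_0$ and $q_1$ are morphisms of $\AKan$, and the statements
above still hold. The object $M(f)$ is functorial for commutative squares whose
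two other sides preserve fillers. It is an $n$-groupoid if $X$ and $Y$ are.
\end{tparagr}

\begin{thm}\label{thm:theories}
There exist standard functors $N:\Gpd_C\to\AKan$ and $\Pi:\AKan\to\Gpd_C$, and
natural trivial fibrations
\[
\id\longleftarrow P_1\longrightarrow\Pi N,\qquad
\id\longleftarrow P_2\longrightarrow N\Pi ,
\]
where $P_1$ and $P_2$ are presented by acyclic systems. The four functors
preserve $n$-groupoids, and $N$ and $\Pi$ preserve and reflect weak
equivalences. The same holds for any pair of theories.
\end{thm}

\begin{proof}
Choose $N$ and $\Pi$ by Proposition~\ref{prop:exist}. Then apply
Proposition~\ref{prop:span} to the identities and the two composites.

Let $\Phi$ be standard and let $f$ be a weak equivalence. In
paragraph~\ref{par:M}, the morphisms $p_0,p_1,q_0,q_1$ are trivial fibrations,
and so are their images under $\Phi$. By the two displayed relations, $\Phi(\pr)$
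and then $\Phi(f)$ are weak equivalences. Conversely, if $Nf$ is a weak
equivalence, then so is $\Pi Nf$, and hence so is $f$. The same argument applies
to $\Pi$.
\end{proof}

\section{The homotopy hypothesis in a finitely complete category}

In this section, we fix a category $\E$ with finite limits and $0\le n\le\infty$.

\begin{tparagr}{Higher groupoids in $\E$}
If $\T$ is a theory, we denote by $\T_n(\E)$ the category of functors
$G:\E^{\mathrm{op}}\to\T_n$ such that every presheaf $G_m$ is representable. By
the Yoneda lemma, these are the models of the theory in $\E$ whose horn maps are
invertible above dimension $n$. We denote by $\Kan_n(\E)$ the category of
semisimplicial objects of $\E$ whose horn maps are split epimorphisms,
invertible above dimension $n$, with all semisimplicial morphisms. In each of
these categories, $\W$ is the class of morphisms whose value at every object of
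$\E$ is a weak equivalence.

If $X$ is obtained from the initial object of $\T$ by attaching finitely many
cells, then the presheaf $\Hom(X,G)$ is a finite limit of the $G_m$, so it is
representable. Hence the functors of Theorem~\ref{thm:theories} and the
construction $M(f)$ make sense in $\E$. In particular, $N$ induces an
equivalence
\[
\Gpd_n(\E)[\W^{-1}]\simeq\AKan_n(\E)[\W^{-1}].
\]
It remains to forget the chosen fillers. There is in general no free algebraic
Kan complex in $\E$, so we proceed by subdivision.
\end{tparagr}

\begin{tparagr}{Subdivision}
Let $\B$ be a category. The objects of $\Sd\B$ are the chains
$c=(c_0\to\dots\to c_m)$ of $\B$, identities being allowed. For each nonempty
subset of $\{0,\dots,m\}$, there is one morphism from $c$ to the corresponding
subchain. The first vertex defines a functor $v:\Sd\B\to\B$. The following lemma
is well known.
\end{tparagr}

\begin{lemma}\label{lem:sd}
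The functor $v$ exhibits $\B$ as the localization of $\Sd\B$ at the morphisms
that $v$ sends to identities.
\end{lemma}

\begin{proof}
Let $H$ be a functor from $\Sd\B$ to a complete $\infty$-category which inverts
these morphisms. The value at $x$ of its right Kan extension along $v$ is the
limit of $H$ over $\Sd(x\backslash\B)$. Let $o$ be the chain reduced to $\id_x$,
and let $\pi$ be the endofunctor of $\Sd(x\backslash\B)$ that puts $\id_x$ in
front of a chain. There are natural morphisms $a:\pi c\to c$ and $b:\pi c\to o$,
and $H(b)$ is invertible.

The cone $H(a)H(b)^{-1}$ defines a morphism $\kappa:H(o)\to\lim H$. Let
$\rho:\lim H\to H(o)$ be the projection. The naturality of the limit cone gives
$\kappa\rho\simeq\id$. The composite $\rho\kappa$ is $H(a_o)H(b_o)^{-1}$, which
is invertible. So $\rho$ is invertible. It follows that the counit
$v^*v_*H\to H$ is invertible, and that $v^*$ is fully faithful. As every object
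of $\B$ is in the image of $v$, we conclude by embedding an arbitrary target
into its presheaves.
\end{proof}

\begin{lemma}\label{lem:repl}
Let $X:\Sd\B\to\Kan_n(\E)$ and $Z:\Sd\B\to\AKan_n(\E)$ be functors. Every natural
transformation $X\to UZ$ factors as a weak equivalence $X\to UY$ followed by the
image under $U$ of a natural transformation $Y\to Z$.
\end{lemma}

\begin{proof}
We first factor a single morphism $f:K\to UH$. Choose fillers on $K$. The
relative boundary maps of $p_1:PH\to H$ are split, so by induction on the
dimension $Up_1$ has a section $s$. The morphism
$(\id,sf):K\to UM(p_0sf)$ is a section of $q_0$, hence a weak equivalence. Its
composite with $q_1$ is $f$.

We now define $Y(c)$ by induction on the length of $c$. The category
$\AKan_n(\E)$ has finite limits, and $U$ preserves them. Form
\[
H=Z(c)\times_{\lim Z(c')}\lim Y(c'),
\]
where the limits run over the proper nonempty subsets of the set of indices of
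$c$. Then factor $X(c)\to UH$ as above.
\end{proof}

\begin{thm}\label{thm:base}
For every category $\E$ with finite limits and every $0\le n\le\infty$, the
functor $UN$ induces an equivalence of $\infty$-categories
\[
\Gpd_n(\E)[\W^{-1}]\simeq\Kan_n(\E)[\W^{-1}].
\]
\end{thm}

\begin{proof}
Write $\mathcal A=\AKan_n(\E)$ and $\mathcal K=\Kan_n(\E)$. We have to show that
$U:\mathcal A\to\mathcal K$ induces an equivalence of localizations.

Apply Lemma~\ref{lem:repl} to $v:\Sd\mathcal K\to\mathcal K$, with $Z$ terminal.
We get a functor $Y:\Sd\mathcal K\to\mathcal A$ and a natural weak equivalence
$v\to UY$. Thus $Y$ sends a morphism to $\W$ whenever $v$ does. By
Lemma~\ref{lem:sd}, $Y$ induces a functor
$\overline Y:\mathcal K[\W^{-1}]\to\mathcal A[\W^{-1}]$ such that
$U\overline Y\simeq\id$.

Now let $v':\Sd\mathcal A\to\mathcal A$ be the first vertex and put
$Y'=Y\circ\Sd U$. The identity of $Uv'$ and the weak equivalence $Uv'\to UY'$
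define a morphism $Uv'\to U(v'\times Y')$. Factoring it by Lemma~\ref{lem:repl},
we get natural transformations
\[
v'\longleftarrow Y''\longrightarrow Y'
\]
of functors with values in $\mathcal A$. They are weak equivalences by
two-out-of-three. By Lemma~\ref{lem:sd} again, $\overline YU\simeq\id$.
\end{proof}

\begin{rem}
The equivalence persists after inverting any larger class of morphisms of
$\Kan_n(\E)$ on one side and its inverse image on the other. This applies for
instance to the local weak equivalences for any topology on $\E$.
\end{rem}

\section{Algebras, enriched categories and sheaves}

\begin{tparagr}{Adding degeneracies}
Let $i:\Delta_+\to\Delta$ be the inclusion, $i^*$ the restriction functor and
$i_*$ its right adjoint. For a simplicial set $X$, the canonical map
$|i^*X|\to|X|$ is a homotopy equivalence. In this section and the next,
$\Delta^m$ and $\Lambda^m_k$ denote simplicial sets, and $y_m$ is the
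semisimplicial simplex.
\end{tparagr}

\begin{lemma}\label{lem:sharp}
There is an endofunctor $A\mapsto A^\sharp$ of $\AKan$ such that
$UA^\sharp=i^*i_*UA$. It preserves $n$-groupoids, and the counit
$\varepsilon:UA^\sharp\to UA$ is a trivial fibration.
\end{lemma}

\begin{proof}
If $V\subset W$ are semisimplicial sets and $|V|$ is contractible, then
$F(V)\to F(W)$ has a retraction by Lemma~\ref{lem:contr}. Applied to
$i^*\Lambda^m_k\subset i^*\Delta^m$, this gives natural fillers in $i_*UA$.
Applied to $i^*\partial\Delta^m\cup y_m\subset i^*\Delta^m$, it shows that
$\varepsilon$ is a trivial fibration. The simplices of $i^*\Delta^m$ outside
$i^*\Lambda^m_k$ have dimension at least $m-1$. So if $A$ is an $n$-groupoid and
$m>n$, fillers are unique by Lemmas~\ref{lem:contr} and~\ref{lem:uniq}.
\end{proof}

\begin{tparagr}{Truncation}\label{par:trunc}
Let $n<\infty$ and let $L$ be a semisimplicial Kan complex whose homotopy groups
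vanish above degree $n$. Two $n$-simplices are homotopic relative to their
boundary if and only if they are the missing faces of two fillers of the same
horn. Let $\tau_nL$ be the quotient of $L$ in which two simplices are identified
when their faces of dimension less than $n$ are equal and their faces of
dimension $n$ are homotopic. This is the usual truncation
\cite[Section~3]{Henr}, which does not involve the degeneracies. It is an
$n$-groupoid, and $L\to\tau_nL$ is a trivial fibration, bijective in dimensions
less than $n$.

If $L$ has chosen fillers, so does $\tau_nL$. Indeed, the horns of dimension at
most $n$ are those of $L$, and the other horns have unique fillers. The
construction is functorial and preserves finite products. We put
$\tau_\infty=\id$.
\end{tparagr}

\begin{thm}\label{thm:lex}
Let $0\le n\le\infty$, and let $\sSet_n$ be the category of simplicial sets
whose homotopy groups vanish above degree $n$. There are functors
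\[
\Phi:\Gpd_n\to\sSet_n\quad\text{and}\quad\Psi:\sSet_n\to\Gpd_n
\]
which preserve weak equivalences and finite products. Their composites are
joined to the identities by zigzags of natural weak equivalences between
functors preserving finite products. The functor $\Phi$ preserves all limits. If
$n=\infty$, all these functors preserve finite limits.
\end{thm}

\begin{proof}
Choose retractions of the topological simplices onto their horns. Then singular
complexes are algebraic Kan complexes. For $X$ in $\sSet_n$, put
$RX=\tau_n\Sing|X|$, the realization being taken in compactly generated spaces.
The functor $R:\sSet_n\to\AKan_n$ preserves finite products, and finite limits
if $n=\infty$. There is a natural weak equivalence $\eta:i^*X\to URX$.

By Lemma~\ref{lem:sharp}, the adjoint of $\eta$ is a weak equivalence
\begin{equation}\label{eq:unit}
X\longrightarrow i_*URX .
\end{equation}
If $A$ is in $\AKan_n$, we have weak equivalences $\varepsilon:UA^\sharp\to UA$
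and $\eta:UA^\sharp\to URi_*UA$. They need not preserve fillers, but
paragraph~\ref{par:M} turns them into natural trivial fibrations of $\AKan_n$
\begin{equation}\label{eq:counit}
A\longleftarrow M(\varepsilon)\longrightarrow A^\sharp\longleftarrow M(\eta)
\longrightarrow Ri_*UA .
\end{equation}
The underlying semisimplicial sets of $M(\varepsilon)$ and $M(\eta)$ are fibre
products of functors of $A$ that preserve the required limits. Put $\Phi=i_*UN$
and $\Psi=\Pi R$, and combine \eqref{eq:unit} and \eqref{eq:counit} with
Theorem~\ref{thm:theories}.
\end{proof}

\begin{tparagr}{Homotopy groups}\label{par:pi}
The left adjoint of $\Sing$, from $\AKan$ to spaces, sends the system presenting
$\Pi$ to a coglobular space whose terms are contractible and whose boundary
inclusions attach one cell. Hence $\Pi\Sing$ is a fundamental $\infty$-groupoid
functor in the sense of \cite[5.14]{Ara}. Take $n=\infty$. By
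\cite[Theorem~8.7]{Ara}, $\Psi$ preserves $\pi_0$ and the homotopy groups, up to
natural isomorphism.

The zigzag between $\Psi\Phi$ and the identity consists of trivial fibrations,
between functors that preserve the terminal object. So
$\pi_0G\cong\pi_0\Phi G$ naturally. Likewise $\pi_kG\cong\pi_k\Phi G$, naturally
for $\infty$-groupoids $G$ pointed by a morphism $1\to G$.
\end{tparagr}

\begin{coro}\label{cor:alg}
Let $\mathcal V$ be a variety of algebras, possibly many-sorted, and let
$0\le n\le\infty$. After inverting the weak equivalences of underlying objects,
Grothendieck $n$-groupoids in $\mathcal V$ are equivalent to $n$-truncated
simplicial objects of $\mathcal V$. In particular, Grothendieck $n$-groupoids in
groups model pointed connected $(n+1)$-types.
\end{coro}

\begin{proof}
An $n$-groupoid in $\mathcal V$ is the same thing as a $\mathcal V$-algebra in
$\Gpd_n$. Product-preserving functors, and natural transformations between them,
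act on $\mathcal V$-algebras. So the first assertion follows from
Theorem~\ref{thm:lex}. The second then follows from Kan's theorem on simplicial
groups \cite{Kan}.
\end{proof}

\begin{coro}
After inverting Dwyer--Kan equivalences, categories enriched in $(\Gpd,\times)$
are equivalent to simplicial categories. They therefore model
$(\infty,1)$-categories.
\end{coro}

\begin{proof}
Apply the functors and zigzags of Theorem~\ref{thm:lex} to the objects of
morphisms. By paragraph~\ref{par:pi}, this does not change the categories of
components. So the functors preserve Dwyer--Kan equivalences, and the zigzags
consist of Dwyer--Kan equivalences.
\end{proof}

\begin{coro}
Let $\mathcal X$ be a Grothendieck topos. After inverting the morphisms that
induce isomorphisms on all homotopy sheaves, Grothendieck $\infty$-groupoids in
$\mathcal X$ are equivalent to simplicial objects of $\mathcal X$. They therefore
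model hypercomplete stacks.
\end{coro}

\begin{proof}
Choose a site. On both sides, sheafification does not change the homotopy
sheaves, so we may replace sheaves by presheaves. Apply $\Phi$ and $\Psi$
objectwise. By paragraph~\ref{par:pi}, the functor $\Psi$ preserves and reflects
local weak equivalences, and so does $\Psi\Phi$. Hence $\Phi$ preserves them.
The zigzags are objectwise weak equivalences, hence local ones.
\end{proof}

\section{Lie groupoids and Artin stacks}

\begin{tparagr}{Geometric contexts}\label{par:geo}
In this section, $\E$ is one of the following two sites.
\begin{itemize}
\item Smooth manifolds, Hausdorff and second countable, whose components may
have different dimensions, with the topology of open covers.
\item Algebraic spaces over a scheme, with the \'etale topology. In this case,
\emph{submersion} means smooth morphism.
\end{itemize}
A \emph{cover} is a surjective submersion. We identify $\E$ with the category of
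representable sheaves. The topos of sheaves has enough points (by Deligne's
theorem in the second case). We use the following properties.
\begin{enumerate}
\item Submersions and covers are stable under composition and base change. A
submersion is a cover if and only if it is an epimorphism of sheaves.
\item A countable sum of representable sheaves is representable. The inclusions
of the summands are submersions, and a morphism out of the sum is a submersion
if it is one on each summand.
\item A sheaf over a representable $T$ which is a retract, over $T$, of a cover
of $T$ is itself a cover of $T$.
\item If $Q\to T$ is a morphism of sheaves, $T'\to T$ is a cover in $\E$, and
$Q\times_TT'$ is representable, then $Q$ is representable.
\item If $f$ is a cover and $gf$ is a submersion, then $g$ is a submersion.
\end{enumerate}
For algebraic spaces these are standard, (4) being a case of Artin's theorem on
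smooth quotients. For manifolds, (3) holds because the image of a smooth
idempotent is a submanifold. For (4), cover $T$ by countably many open sets $O$
over which $T'$ contains an open set $O\times\mathbb R^d$. Then $Q\times_TO$ is a
retract of an open subset of $Q\times_TT'$, and these manifolds glue.
\end{tparagr}

\begin{tparagr}{Geometric $n$-groupoids}
A globular, semisimplicial or simplicial sheaf $X$ is a \emph{geometric
$n$-groupoid} if $X_0$ is representable and all horn maps $X_m\to X(\Lambda)$
are covers in $\E$, invertible for $m>n$. Since horns are collapsible,
$X(\Lambda)$ is representable as soon as this condition holds in dimensions less
than $m$.

Simplicial geometric $n$-groupoids are the Lie $n$-groupoids of \cite{Henr,Zhu}
in the first context, and the Artin $n$-hypergroupoids of \cite{Pri}, taken in
algebraic spaces, in the second. We denote their category by $\mathcal L_n$. If
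$\T$ is a theory, $\T_n^{\mathrm{geo}}$ is the category of sheaves with values
in $\T$ which are geometric $n$-groupoids. Thus an object of
$\Gpd_n^{\mathrm{geo}}$ is a globular object of $\E$ whose source maps are
submersions, invertible above dimension $n$, and on which every operation of the
coherator acts by a morphism of $\E$. In all these categories, the weak
equivalences $\W$ are defined on stalks, as in \cite{RZ}.
\end{tparagr}

\begin{lemma}\label{lem:rep}
\
\begin{enumerate}
\item Let $G$ be in $\T_n^{\mathrm{geo}}$ and let $X\to Y$ be an anodyne morphism
between acyclic objects of $\T$. Then $\Hom(Y,G)\to\Hom(X,G)$ is a cover in $\E$.
\item Let $K$ be in $\mathcal L_n$ and let $X\subset Y$ be finite weakly
contractible simplicial sets. Then $K(Y)\to K(X)$ is a cover in $\E$.
\item The functors of Theorem~\ref{thm:theories} preserve geometric
$n$-groupoids. If $A$ and $B$ are in $\AKan_n^{\mathrm{geo}}$, then so is $M(f)$
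for every $f:UA\to UB$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the morphism is a retract of a finite composite of base changes of horn
maps of $G$. Apply properties (1) and (3) of paragraph~\ref{par:geo}, first to
an anodyne morphism $F(y_0)\to X$ and then to $X\to Y$. The proof of (2) is the
same. Indeed, by the small object argument, a trivial cofibration between finite
simplicial sets is a retract, under its source, of a finite composite of
pushouts of horn inclusions.

The first part of (3) follows from (1) and Lemma~\ref{lem:horns}. Next,
$M(f)_0\to A_0$ is a base change of the cover $(PB)_0\to B_0$. The relative horn
maps of $M(f)\to A\times B$ are base changes of those of $PB\to B\times B$, which
are covers by (1) and Proposition~\ref{prop:span}. By induction on the
dimension, $M(f)$ is geometric.
\end{proof}

\begin{lemma}\label{lem:istar}
Let $n<\infty$ and let $A$ be in $\AKan_n^{\mathrm{geo}}$. Then $i_*UA$ is in
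$\mathcal L_n$. Consequently, $A^\sharp$ is in $\AKan_n^{\mathrm{geo}}$.
\end{lemma}

\begin{proof}
Let $V\subset W$ be semisimplicial sets with contractible realizations and
finitely many simplices in each dimension. Let $W'$ be the union of $V$ and the
$(n+1)$-skeleton of $W$. Boundaries of dimension at least $n+2$ have unique
fillers in $A$, so $A(W)\cong A(W')$. By Lemmas~\ref{lem:contr}
and~\ref{lem:fact}, the morphism $F(W')\to F(W)$ factors through an expansion
$Z$ of $F(V)$. Hence $A(W)$ is a retract of $\Hom(Z,A)$ over $A(V)$. If $A(V)$
is representable, it follows that $A(W)\to A(V)$ is a cover.

Apply this first when $V$ is a vertex, and then to
$i^*\Lambda^m_k\subset i^*\Delta^m$. The horn maps are invertible for $m>n$ by
Lemma~\ref{lem:sharp}.
\end{proof}

\begin{tparagr}{Subdivided simplices}
We must now pass from local fillers to global ones. The idea is to admit
subdivided simplices, so that a horn can serve as its own missing face.

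Let $\Sigma$ be obtained from the terminal semisimplicial set $1$ by attaching a
filler to every horn of dimension at least $2$, and repeating this countably
many times. It is countable, has one vertex, and is a contractible Kan complex.
We define a colimit-preserving functor $\varphi\mapsto X_\varphi$ from
semisimplicial sets over $\Sigma$ to simplicial sets. We require that, for each
simplex $\sigma$ of $\Sigma$, the simplicial set $X_\sigma$ be finite and weakly
contractible, and that $X_{\partial\sigma}\to X_\sigma$ be injective. These
conditions imply that inclusions are sent to inclusions and, as in
Lemma~\ref{lem:horns}, that collapsible objects are sent to weakly contractible
ones.

For the $m$-simplex of $1$, we take $\Delta^m$. Suppose that $\sigma$ is
attached to a horn $h$, with missing face $d$. Let $X_d$ be a second copy of
$X_h$, with the given inclusion of $X_{\partial d}$. Then
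$X_{\partial\sigma}=X_h\amalg_{X_{\partial d}}X_h$, and we let $X_\sigma$ be the
mapping cylinder of the fold map $X_{\partial\sigma}\to X_h$. It retracts onto
$X_h$.

For each horn $h$ of $\Sigma$, we fix a filler $\sigma(h)$ and a retraction
$X_{\sigma(h)}\to X_h$. In dimension $1$, we use the edge of $1$ and the map
$\Delta^1\to\Delta^0$.
\end{tparagr}

\begin{prop}\label{prop:R}
For $0\le n\le\infty$, there are a functor
$R:\mathcal L_n\to\AKan_n^{\mathrm{geo}}$ and a natural weak equivalence
$\eta:i^*K\to URK$, which is an isomorphism in dimension $0$.
\end{prop}

\begin{proof}
\emph{1. The untruncated object.} Define a semisimplicial sheaf $L$ by
\[
L_m=\coprod_{\sigma\in\Sigma_m}K(X_\sigma).
\]
For a finite semisimplicial set $Y$, we have
$L(Y)=\coprod_{\varphi:Y\to\Sigma}K(X_\varphi)$. The retractions
$X_{\sigma(h)}\to X_h$ give fillers, naturally in $K$. The horn maps are
therefore split, and they are submersions by Lemma~\ref{lem:rep}(2). So $L$ is
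in $\AKan_\infty^{\mathrm{geo}}$.

On stalks, $L\to\Sigma$ is a fibration, because the stalks of $K$ are Kan
complexes. Its pullback along the weak equivalence $1\to\Sigma$ is $i^*K$. Hence
$i^*K\to L$ is a weak equivalence. If $n=\infty$, we take $RK=L$.

\smallskip
\emph{2. Truncation.} Let $n<\infty$. The equivalence relation of
paragraph~\ref{par:trunc} is defined by finite limits and images, so it makes
sense for $L$ and commutes with stalks. Let $RK$ be the quotient sheaf. It has
natural fillers, unique above dimension $n$. It agrees with $L$ in dimensions
less than $n$, and $\eta:i^*K\to URK$ is a weak equivalence.

It remains to prove that $(RK)_n$ is representable and that its horn maps are
submersions. The higher dimensions then follow, since there
$(RK)_m\cong RK(\Lambda)$. We have
\[
(RK)_n=\coprod_{\varphi:\partial y_n\to\Sigma}Q_\varphi ,
\]
where $Q_\varphi$ consists of the simplices whose boundary lies in
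$K(X_\varphi)$. If $\varphi$ factors through $1$, we write $Q_1$. The morphism
$K_n\to Q_1$ is an isomorphism. Indeed, in an $n$-groupoid the $n$-simplices
with a given boundary are their own homotopy classes, and the weak equivalence
$\eta$ is bijective on these classes. This settles the case $n=0$.

\smallskip
\emph{3. Representability.} Let $n\ge1$ and fix $\varphi$. Consider the usual
triangulation of the prism on $y_n$ as a semisimplicial set, and let $Y$ be its
side, the prism on $\partial y_n$. As $\Sigma$ is contractible, there is a map
$\psi:Y\to\Sigma$ which is $\varphi$ at the bottom and factors through $1$ at
the top. Let $\psi'$ be its extension to the union of $Y$ and the top face,
sending that face to $1$.

The prism is obtained from the union of $Y$ and either end by attaching fillers
of horns of dimension $n+1$. These have unique fillers in $RK$. We thus get
isomorphisms over $K(X_\psi)$
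\[
Q':=Q_\varphi\times_{K(X_\varphi)}K(X_\psi)
\;\cong\;K(X_\psi)\times_{K(\partial\Delta^n)}Q_1
\;\cong\;K(X_{\psi'}).
\]
The domain of $\psi'$ is collapsible, so $Q'$ is representable by
Lemma~\ref{lem:rep}(2).

The side $Y$ is obtained from its bottom boundary by finitely many horn
attachments. So $Q'\to Q_\varphi$ is a finite composite of base changes of
covers of the form $K(X_\sigma)\to K(X_h)$. Applying property (4) of
paragraph~\ref{par:geo} at each step, we find that $Q_\varphi$ is representable
and that $Q'\to Q_\varphi$ is a cover.

Finally, let $h$ be the restriction of $\varphi$ to a horn. The composite
$Q'\to Q_\varphi\to K(X_h)$ is induced by the inclusion $X_h\subset X_{\psi'}$,
so it is a cover by Lemma~\ref{lem:rep}(2). By property (5),
$Q_\varphi\to K(X_h)$ is a submersion. We conclude by property (2).
\end{proof}

\begin{thm}\label{thm:geo}
For $0\le n<\infty$, the functors $i_*UN$ and $\Pi R$ induce inverse
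equivalences
\[
\Gpd_n^{\mathrm{geo}}[\W^{-1}]\simeq\mathcal L_n[\W^{-1}].
\]
For every $0\le n\le\infty$ and every $K$ in $\mathcal L_n$, the geometric
Grothendieck $n$-groupoid $\Pi RK$ has $K_0$ as its space of objects, and its
nerve $UN\Pi RK$ is naturally weakly equivalent to $i^*K$.
\end{thm}

\begin{proof}
The functors of Theorem~\ref{thm:theories} commute with stalks, and they
preserve geometric $n$-groupoids by Lemma~\ref{lem:rep}(3). So $N$ and $\Pi$
induce inverse equivalences between the localizations of $\Gpd_n^{\mathrm{geo}}$
and $\AKan_n^{\mathrm{geo}}$. Together with Proposition~\ref{prop:R}, this gives
the second assertion.

Let $n<\infty$. The functors $R$ and $i_*U$ preserve weak equivalences, thanks
to $\eta$ and $\varepsilon$. Formulas \eqref{eq:unit} and \eqref{eq:counit},
with the functor $R$ of Proposition~\ref{prop:R}, give natural weak equivalences
of sheaves. All their terms are geometric by Lemmas~\ref{lem:rep}(3)
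and~\ref{lem:istar}. Hence $R$ and $i_*U$ induce inverse equivalences between
the localizations of $\mathcal L_n$ and $\AKan_n^{\mathrm{geo}}$.
\end{proof}

\section{Strict laws and the Hopf map}

\begin{tparagr}{Classifying spaces}
Let $C'$ be any contractible globular extension \cite[2.4]{Ara}. It may be a
coherator, but it may also impose equations. There is a globular functor
$C\to C'$ \cite[Proposition~2.14]{Ara}, by which we regard $\infty$-groupoids of
type $C'$ as objects of $\Gpd$. If $G$ is an $\infty$-groupoid of type $C'$ in
groups, then $K=\Phi G$ is a simplicial group. We call $BK$ the
\emph{classifying space} of $G$.

Fix $k\ge1$, and choose in $C'$ operations on $k$-cells of composition $*$, unit
$1$ and inverse $\iota$, all in codimension one. By
\cite[Propositions~4.6 and~4.10]{Ara}, any such choice computes the group
structure of $\pi_k$.
\end{tparagr}

\begin{thm}\label{thm:strict}
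Let $1\le k<n\le\infty$. Let $G$ be an $n$-groupoid of type $C'$ in groups whose
classifying space is the $(n+1)$-type of $S^{k+1}$. Then none of the following
laws holds identically for the $k$-cells of $G$:
\begin{enumerate}
\item the equality of two distinct bracketings of $f_1*\dots*f_r$;
\item $f*1=f$, or $1*f=f$;
\item $\iota(f)*f=1$, or $f*\iota(f)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be the group of $k$-cells whose source and target are the neutral
element. The operations are homomorphisms. So $\iota$, $\alpha(x)=x*1$ and
$\beta(x)=1*x$ are endomorphisms of $A$, and
\[
x*y=\alpha(x)\beta(y).
\]
For a group $T$, the homomorphisms from $T$ to $G$ form an $\infty$-groupoid
$\Hom(T,G)$, pointed by the trivial homomorphism. Each $u:T\to A$ has a class
$[u]$ in $\pi_k\Hom(T,G)$, and
\[
[u*u']=[u][u'],\qquad[\alpha u]=[\beta u]=[u],\qquad[\iota u]=[u]^{-1}.
\]
Let $p_1,p_2:\Z^2\to\Z$ be the projections.

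\smallskip
\emph{1. A strict law gives a relation.} We claim that if one of the laws holds,
then there are signs $e_1,e_2$ such that, for every $x:\Z\to A$,
\begin{equation}\label{eq:rel}
[x\mu]=[xp_1]^{e_1}[xp_2]^{e_2},\qquad\text{where }\mu=e_1p_1+e_2p_2 .
\end{equation}
In case (1), some variable occupies different positions in the two binary trees.
Setting the other variables equal to $1$, we find two distinct words in $\alpha$
and $\beta$ that define the same endomorphism of $A$. This is also true in case
(2), one of the words being empty. After multiplying both words on the right by
a suitable letter, we may assume that neither is a prefix of the other. They are
then of the form $c\alpha a$ and $c\beta b$, and they define the same
endomorphism $w$. We have
\[
c\,(axp_1*bxp_2)=(wxp_1)(wxp_2)=wx(p_1+p_2).
\]
Taking classes gives \eqref{eq:rel} with $e_1=e_2=1$.

If $\iota(f)*f=1$, then $\alpha\iota(f)=\beta(f)^{-1}$ for every $f$ in $A$.
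Hence $\iota xp_1*xp_2=\beta x(p_2-p_1)$, which gives \eqref{eq:rel} with
$(e_1,e_2)=(-1,1)$. The other inverse law gives $(1,-1)$ in the same way.

\smallskip
\emph{2. The relation is impossible.} Since $\Phi$ preserves limits,
$\Phi\Hom(T,G)=\Hom(T,K)$. Evaluation gives a map $\Hom(T,K)\wedge BT\to BK$.
With paragraph~\ref{par:pi}, we obtain homomorphisms
\[
\theta_T:\pi_k\Hom(T,G)\longrightarrow[S^k\wedge BT,BK]_* ,
\]
natural in $T$. For $T=\Z$, this is the usual isomorphism
$\pi_kK\cong\pi_{k+1}BK$. Choose $x$ such that $\theta_\Z[x]$ is the canonical
map from $S^{k+1}$ to its $(n+1)$-type.

The complex $S^k\wedge(S^1\times S^1)$ has dimension $k+2\le n+1$. So homotopy
classes of maps from it to $S^{k+1}$ and to $BK$ correspond bijectively.
Applying $\theta_{\Z^2}$ to \eqref{eq:rel}, we conclude that the map
$B\mu:S^1\times S^1\to S^1$ is stably homotopic to $e_1Bp_1+e_2Bp_2$.

Now restrict to the top cell in the stable splitting of $S^1\times S^1$. The
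projections become trivial. The map $B\mu$ becomes its Hopf construction, which
has Hopf invariant $\pm1$ and is therefore stably essential. This is a
contradiction.
\end{proof}

\begin{coro}
Let $1\le k<n\le\infty$. If one of the laws of Theorem~\ref{thm:strict} holds in
$C'$, then $n$-groupoids of type $C'$ in groups do not model all pointed
connected $(n+1)$-types. If $C'$ is a coherator, they do.
\end{coro}

\begin{proof}
In the first case, the $(n+1)$-type of $S^{k+1}$ is not a classifying space, by
Theorem~\ref{thm:strict}. The second case is Corollary~\ref{cor:alg}, applied to
the coherator $C'$.
\end{proof}

\end{document}
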